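\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\BetaD}{\mathsf{Beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Sample Complexity of Differentially Private Selection\\ from Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinke and Ullman showed that a differentially private algorithm needs $\Omega(\sqrt{k}\log(d/k))$ samples to select, with constant error, the $k$ largest coordinates of the mean of a product distribution on $\zo^d$. The standard algorithms pay an additional factor of $\sqrt{\log(1/\delta)}$, and in related worst-case problems this factor is necessary.

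We close the gap and find that the cost of a small $\delta$ is additive. Under $(1,\delta)$-differential privacy with $\delta\le 1/\sqrt{k}$, the sample complexity is
\[
\Theta\Big(\sqrt{k}\log(d/k)+\min\{k\log(d/k),\,\log(1/\delta)\}\Big).
\]
At constant error we determine the sample complexity, up to absolute constants, for all $k\le d/2$, all $\eps>0$ and all $\delta\in[0,1]$. We do the same for every smaller error whenever $\delta\le\max\{\eps^2,\eps/\sqrt{k}\}$.

The upper bound comes from a new selection mechanism for subgaussian scores, which samples a candidate jointly with the rank of an order statistic. The lower bound strengthens the general fingerprinting theorem of Steinke and Ullman, and remains tight when $\delta$ is far above $1/n$.
\end{abstract}

\section{Introduction}

This paper determines how much data is needed for private top-$k$ selection, a basic model of feature selection on sensitive data. An unknown product distribution $\cP$ on $\zo^d$ has mean $p$. We receive $n$ independent samples, one per person, and must name $k$ coordinates on which $p$ is nearly as large as possible. The procedure must be $(\eps,\delta)$-differentially private \cite{DMNS06} on every dataset, however that dataset was generated.

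Let $\cT=\{t\in\zo^d:\|t\|_1=k\}$ be the set of possible answers, and let
\[
\err_p(t)=\max_{t'\in\cT}\ip{t'}{p}-\ip{t}{p}.
\]
An algorithm $M:(\zo^d)^n\to\cT$ is \emph{$\alpha$-accurate} if $\E[\err_p(M(X))]\le\alpha k$ for $X\leftarrow\cP^n$ and every product distribution $\cP$. We write $n^*$ for the least $n$ at which an $\alpha$-accurate, $(\eps,\delta)$-differentially private algorithm exists. Throughout,
\[
L=\log(ed/k),\qquad \beps=\min\{\eps,\sqrt{\eps}\}.
\]

For constant $\alpha$ and $\eps$, running the exponential mechanism \cite{MT07} $k$ times gives $n^*=O(\sqrt{k\log(1/\delta)}\log d)$. Steinke and Ullman \cite{SU17} proved that $n^*=\Omega(\sqrt{k}L)$ when $k\ll d$, $\alpha=1/10$, $\eps=1$ and $\delta=1/nd$. At this value of $\delta$, the unmatched factor $\sqrt{\log(1/\delta)}$ is already at least $\sqrt{\log d}$. Our main result improves both bounds until they meet.

\begin{thm}\label{thm:main}
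Let $1\le k\le d/2$, $0<\alpha\le 1/10$, $\eps>0$ and $0\le\delta\le 1$. Define
\begin{equation}\label{eq:rate}
R=\frac{L}{\alpha^2}
+\min\left\{\frac{\sqrt{k}\,L}{\alpha\beps},\ \frac{L}{\alpha^2\delta}\right\}
+\frac{\min\{kL,\ \log(1+\eps/\delta)\}}{\eps}.
\end{equation}
Then $n^*=O(R)$. Moreover, $n^*=\Omega(R)$ whenever
\begin{equation}\label{eq:cond}
\delta\sqrt{\min\{k,\log(e/\delta)\}}\le\max\{\eps,\ 10\alpha\delta\sqrt{k}\}.
\end{equation}
The implied constants are absolute.
\end{thm}

Condition \eqref{eq:cond} always holds at $\alpha=1/10$, so the problem of \cite{SU17} is settled for all privacy parameters. For smaller $\alpha$ it holds if $\delta\le\eps/\sqrt{k}$. It also holds if $\delta\le\eps^2$, because $\delta\log(e/\delta)\le1$.

\paragraph{Scaling with $\delta$.}
For $\alpha=1/10$ and $\eps=1$, Theorem \ref{thm:main} reads
\[
n^*=\begin{cases}
\Theta(L/\delta) & \text{if } 1/\sqrt{k}\le\delta\le 1,\\
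\Theta(\sqrt{k}L) & \text{if } e^{-\sqrt{k}L}\le\delta\le 1/\sqrt{k},\\
\Theta(\log(1/\delta)) & \text{if } e^{-kL}\le\delta\le e^{-\sqrt{k}L},\\
\Theta(kL) & \text{if } 0\le\delta\le e^{-kL}.
\end{cases}
\]
So the lower bound of \cite{SU17} extends from $\delta=1/nd$ up to $\delta\approx1/\sqrt{k}$, and no further. In the other direction, $O(\sqrt{k}L)$ samples suffice even when $\delta$ is exponentially small in the sample size.

\subsubsection*{Product Distributions vs.\ Arbitrary Datasets}
For releasing marginals or general counting queries on arbitrary datasets, the factor $\sqrt{\log(1/\delta)}$ is necessary \cite{SU16,LT25}. A footnote in \cite{SU17} suggests that the group privacy reduction of \cite{SU16} can supply the missing dependence on $\delta$ for selection too. That reduction duplicates rows, so it needs accuracy on datasets that do not resemble samples from a product distribution. Theorem \ref{thm:main} shows that no such strengthening holds in the product model. Appendix \ref{sec:mean} gives the same conclusion for marginals.

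\subsubsection*{What Remains Open}
Our algorithms enumerate $\cT$, and we do not know how to attain \eqref{eq:rate} in polynomial time. Also, \eqref{eq:cond} can fail when $\alpha$ is small and $\delta$ is close to $\eps$ or larger. There we determine $n^*$ only up to a factor of $O(\sqrt{\min\{k,\log(e/\delta)\}})$; see Section \ref{sec:corner}.

\subsection{Techniques}

Theorem \ref{thm:main} rests on two general statements. The first strengthens the main lower bound of Steinke and Ullman \cite[Theorem 3]{SU17}.

\begin{thm}[Main Lower Bound]\label{thm:lower}
Let $\beta,\gamma,k,\eps>0$, $\delta\in[0,1]$ and $s\in[d]$. Draw $P^1,\dots,P^d$ independently from $\BetaD(\beta,\beta)$. Given $P$, let $X$ consist of $n$ independent samples from the product distribution with mean $P$. Let $M:(\zo^d)^n\to[-1,1]^d$ be $(\eps,\delta)$-differentially private. Suppose that $\|M(x)\|_1\le s$ always, and that
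\[
\E\|M(X)\|_2^2\le k,\qquad \E\sum_{j\in[d]}M(X)^j\left(P^j-\tfrac12\right)\ge\gamma k .
\]
Then $\beta\gamma k\le n\beps\sqrt{k}+\Gamma$, where
\[
\Gamma=\min\left\{n\delta s,\ \ n\delta\sqrt{s\log(e/\delta)}+s\sqrt{n\delta\log(ed/s)}\right\}.
\]
\end{thm}

The choice $\eps=1$, $s=d$, $\delta=\beta\gamma k/(2nd)$ recovers their theorem up to factors of two. The second entry in $\Gamma$ is what gives the optimal dependence on a large $\delta$.

The other statement is an algorithm. Call a real random variable $Y$ \emph{$\sigma$-subgaussian} if $\E e^{\theta(Y-\E Y)}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$.

\begin{thm}[Main Upper Bound]\label{thm:upper}
Let $\cY$ be a set of $N$ candidates and let $q:\cX\times\cY\to\mathbb{R}$ be any score function. Let $\sigma,\eps,\delta>0$ and
\[
n\ge\max\left\{10,\ \frac{60}{\eps}\log\left(1+\frac{\eps}{\delta}\right)\right\}.
\]
There is an $(\eps,\delta)$-differentially private $M:\cX^n\to\cY$ with the following guarantee. Suppose that $X_1,\dots,X_n$ are i.i.d.\ and that, for each $y$, the score $q(X_1,y)$ is $\sigma$-subgaussian with mean $\mu(y)$. Then, with probability at least $1-3e^{-\eps n/240}$,
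\[
\mu(M(X))\ge\max_{y\in\cY}\mu(y)-1200\,\sigma\cdot\frac{\log N+\eps n}{\beps n}.
\]
\end{thm}

The interesting case is $\eps\le1$ and $\eps n\le\log N$. There the error is $O(\sigma\log(N)/(\eps n))$, which is what the exponential mechanism would give if all scores lay in an interval of length $\sigma$. Yet the scores and their means are unbounded, and $\delta$ does not appear in the error. For top-$k$ selection, the score $\ip{t}{X_i}$ has range $k$, while $\sigma=\sqrt{k}/2$.

\subsubsection*{Overview of the Analysis}

As in \cite{SU17}, the lower bound studies the correlation $Z=\sum_i\ip{M(X)}{X_i-P}$, which accuracy forces to be large. We use privacy to mark each row as \emph{exposed} with probability at most $\delta$, in such a way that unexposed rows contribute little to $Z$. We then bound the exposed rows as a group. A sparse output can correlate almost perfectly with one row, but it cannot do so with many independent rows at once.

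For the upper bound, take $\eps\le1$. The privacy loss of $k$ rounds of the exponential mechanism has a roughly Gaussian tail, and pushing this tail below $\delta$ costs the factor $\sqrt{\log(1/\delta)}$. We avoid composition. Let $a_r(y)$ be the $r$-th smallest score that the rows give to $y$. We sample a \emph{pair} $(y,r)$ with weight $\exp(\lambda a_r(y)-\eps r/3)$, where $r$ ranges over $\Theta(n)$ central ranks. Replacing a row shifts each order statistic by at most one rank. Hence the privacy loss is $O(\eps)$ for every $\lambda$, apart from the weight on the highest permitted rank.

When $n\ll\log N$, the order statistics of some candidates may be far from their means, so we cannot control this boundary weight by uniform convergence. However, only the sums $\sum_y e^{\lambda a_r(y)}$ matter. Markov's inequality compares each of them with $\sum_y e^{\lambda\mu(y)}$, at a cost that does not depend on $N$. If $\lambda$ is a small multiple of $\eps n/\sigma$, the rank penalty outweighs this cost, and the boundary has probability $e^{-\Omega(\eps n)}$. A private test rejects the datasets on which this fails.

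\subsection{Relationship to Previous Lower Bounds and Algorithms}

Fingerprinting lower bounds for differential privacy begin with \cite{BUV14,DSSUV15}. Bafna and Ullman \cite{BU17} treated selection with very small empirical error. The beta prior, the statistic $Z$ and Lemma \ref{lem:fp} are taken from \cite{SU17}. Cai, Wang and Zhang \cite{CWZ21,CWZ23} extended the method to sparse estimation, and our term $\eps\sqrt{k}$ for $\eps\le1$ is obtained as in their score attack. Voitovych et al.\ \cite{VHA25} scale the prior with the accuracy. They, and earlier \cite{DSSUV15}, also bound the correlations of many rows simultaneously, in order to count traceable rows. We use a bound of that kind to handle large $\delta$. The last term of \eqref{eq:rate} comes from a standard packing argument \cite{HT10}.

Later algorithms for top-$k$ selection and sparse means keep the factor $\sqrt{k\log(1/\delta)}$ \cite{DR19,CWZ21,CLNSS23,AFN26}. Distributional assumptions are known to help once $n\gtrsim k/\eps$. In that regime, sparse Gaussian means can be estimated at a nearly optimal privacy cost even with $\delta=0$ \cite{BKSW19,GH22,CSS26}. Our Proposition \ref{prop:pure} covers the corresponding regime for selection, and it follows the tournament approach of \cite{BKSW19}. Gu and Cai \cite{GC26} track the dependence on $\delta$ for a different problem, exact support recovery in regression.

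The mechanism behind Theorem \ref{thm:upper} uses propose-test-release \cite{DL09} with truncated noise \cite{GDGK20}, and the interlacing of order statistics familiar from private medians \cite{NRS07}. Its closest relative is the restricted exponential mechanism of Brown et al.\ \cite{BGSUZ21}, which also tests that little weight lies near a boundary. Related transformations appear in \cite{LKO22,AUZ23,HKMN23}. The optimal estimation rates in those works rely on uniform convergence, with sample sizes at least of the order of the dimension. What is new here is the joint sampling of a candidate and a rank, together with an analysis that works for $n\ll\log N$.

\section{Preliminaries}

\subsection{Notational Conventions}
Subscripts index rows and superscripts index coordinates. Logarithms are natural, $[n]=\{1,\dots,n\}$, and $z_\pm=\max\{\pm z,0\}$. At $\delta=0$ we read $1/\delta$ as $\infty$ and $\delta\sqrt{\log(e/\delta)}$ as $0$. We will often use $\log|\cT|\le kL$.

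Let $X_1,\dots,X_n$ be independent samples from a product distribution with mean $p$. Hoeffding's lemma gives, for $y\in\mathbb{R}^d$ and $u>0$,
\begin{equation}\label{eq:hoeff}
\E e^{\ip{y}{X_1-p}}\le e^{\|y\|_2^2/8},\qquad
\Prob[\ip{y}{X_1-p}\ge u]\le e^{-2u^2/\|y\|_2^2}.
\end{equation}
The maximum of $N$ centered $\sigma$-subgaussian variables has mean at most $\sigma\sqrt{2\log N}$, so
\begin{equation}\label{eq:max}
\E\max_{t\in\cT}\sum_{i\in[n]}\ip{t}{X_i-p}\le k\sqrt{nL/2}.
\end{equation}
We also use McDiarmid's inequality. If $H$ is a function of $m$ independent bits, and each bit changes $H$ by at most $1$, then $\Prob[H\le\E H-u]\le e^{-2u^2/m}$.

\subsection{Differential Privacy}
Random variables $A,A'$ are \emph{$(\eps,\delta)$-indistinguishable} if $\Prob[A\in S]\le e^\eps\Prob[A'\in S]+\delta$ for every measurable $S$, and likewise with $A$ and $A'$ exchanged. Two datasets are \emph{neighbors} if one arises from the other by replacing a row. An algorithm $M$ is $(\eps,\delta)$-differentially private if $M(x)$ and $M(x')$ are $(\eps,\delta)$-indistinguishable for all neighbors $x,x'$. We need three standard facts; see \cite{DR14}.
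\begin{itemize}
\item \emph{Composition.} Let $A,A'$ be $(\eps_1,\delta_1)$-indistinguishable and let $B,B'$ be $(\eps_2,\delta_2)$-indistinguishable. If the pairs $(A,B)$ and $(A',B')$ each have independent entries, then they are $(\eps_1+\eps_2,\delta_1+\delta_2)$-indistinguishable.
\item \emph{Group privacy.} If $M$ is $(\eps,\delta)$-differentially private, then any two datasets of $n$ rows satisfy $\Prob[M(x)\in S]\le e^{n\eps}\Prob[M(x')\in S]+\delta(e^{n\eps}-1)/\eps$.
\item \emph{Exponential mechanism} \cite{MT07}. Suppose each of $N$ losses $\ell_x(y)$ changes by at most $\Delta$ between neighbors. Sampling $y$ with weight $e^{-\eps\ell_x(y)/(2\Delta)}$ is $(\eps,0)$-differentially private. With probability at least $1-e^{-z}$, the sampled loss is within $2\Delta(\log N+z)/\eps$ of the minimum.
\end{itemize}

\subsection{Beta Distributions}
The distribution $\BetaD(a,b)$ has density proportional to $p^{a-1}(1-p)^{b-1}$ on $[0,1]$, and its mean is $a/(a+b)$. We need anti-concentration at an arbitrary scale $\alpha$.

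\begin{prop}\label{prop:beta}
Let $m\ge2$, $0<\alpha\le1/10$ and $\beta=\max\{1,\,10^{-4}\alpha^{-2}\log m\}$. If $P^1,\dots,P^m$ are independent $\BetaD(\beta,\beta)$ variables, then $\E\max_jP^j\ge\frac12+\frac32\alpha$.
\end{prop}
\begin{proof}
Put $U^j=2P^j-1$. We must show that $\E\max_jU^j\ge3\alpha$. If $\beta=1$, then $\E\max\{U^1,U^2\}=1/3$, which suffices. So assume $\beta>1$. The density of $U^j$ on $[-1,1]$ is $(1-u^2)^{\beta-1}/B$, where
\[
B\le\min\big\{2,\sqrt{\pi/(\beta-1)}\big\}\le3/\sqrt{\beta}.
\]
Therefore
\[
\E\max\{U^1,U^2\}=\tfrac12\E|U^1-U^2|\ge\tfrac12\E|U^1|=\frac{1}{2\beta B}\ge\frac1{6\sqrt{\beta}}.
\]
This settles the case $\alpha\sqrt{\beta}\le1/18$.

In the remaining case, $\log m=10^4\alpha^2\beta>30$. Using $1-v\ge e^{-2v}$ for $v\in[0,1/2]$,
\[
\Prob[6\alpha\le U^j\le7\alpha]\ge\frac{\alpha\sqrt{\beta}}{3}(1-49\alpha^2)^{\beta}\ge\frac{m^{-0.01}}{54}\ge\frac1{m-1}.
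\]
So the event $E$ that $U^j\ge6\alpha$ for some $j\ge2$ has probability at least $1/2$. We have $\max_jU^j\ge6\alpha\mathbf{1}_E+U^1\mathbf{1}_{E^c}$. The last term has mean zero, because $U^1$ is centered and independent of $E$.
\end{proof}

\section{Proof of the Main Lower Bound (Theorem \ref{thm:lower})}

Throughout this section, $P$, $X$ and $M$ are as in Theorem \ref{thm:lower}. Define
\[
Z_i=\ip{M(X)}{X_i-P},\qquad Z=\sum_{i\in[n]}Z_i .
\]
Every output $y$ of $M$ satisfies $\|y\|_2^2\le\|y\|_1\le s$. In particular, $|Z_i|\le s$.

\subsection{Upper Bound via Privacy}

We first construct the set of exposed rows.

\begin{lem}\label{lem:unexposed}
There is a random set $I\subseteq[n]$, jointly distributed with $(P,X,M(X))$, such that every $i$ satisfies $\Prob[i\in I]\le\delta$ and
\[
\E[Z_i\mathbf{1}_{i\notin I}]\le2\beps\sqrt{k}+\delta\min\big\{s,\sqrt{s\log(e/\delta)}\big\}.
\]
\end{lem}
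\begin{proof}
Fix $i$, and obtain $X'$ from $X$ by resampling row $i$ given $P$. Consider the triples
\[
O=(P,X_i,M(X)),\qquad O'=(P,X_i,M(X')).
\]
They are $(\eps,\delta)$-indistinguishable, as one sees by conditioning on $(P,X,X')$. Let $f$ and $f'$ be their densities with respect to a common measure, and put $\tilde f=\min\{f,e^\eps f'\}$. Using a fresh coin, place $i$ in $I$ with probability $1-\tilde f(O)/f(O)$. Writing $z(p,x,y)=\ip{y}{x-p}$, we get
\[
\Prob[i\in I]=\int(f-e^\eps f')_+\le\delta,\qquad \E[Z_i\mathbf{1}_{i\notin I}]=\int z\tilde f .
\]
Under $f'$, and given $(p,y)$, the row $x$ has the product distribution with mean $p$. So \eqref{eq:hoeff} applies to $z$ under $f'$. Also $\int zf'=0$ and $\int z^2f'\le k/4$, since $X'$ has the same law as $X$.

\emph{Case $\eps\le1$.} Let $w=(e^{-\eps}f'-f)_+$. Then $0\le w\le f'$ and $\int w\le\delta$. The function $\tilde f+w$ lies between $e^{-\eps}f'$ and $e^\eps f'$, so $|\tilde f+w-f'|\le2\eps f'$. Hence
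\[
\int z\tilde f=\int z(\tilde f+w-f')-\int zw\le\eps\sqrt{k}+\int z_-w .
\]
The last integral is at most $\delta s$. Moreover, \eqref{eq:hoeff} gives
\[
\int z_-^2w\le\int_0^\infty\min\{\delta,e^{-2u/s}\}\,du=\frac{s\delta}{2}\log(e/\delta).
\]
By Cauchy--Schwarz, $\int z_-w\le\delta\sqrt{s\log(e/\delta)}$ as well.

\emph{Case $\eps>1$.} Let $\hat z=z/\|y\|_2$, with $\hat z=0$ if $y=0$. Since $\int\tilde f\le1$ and $\tilde f\le e^\eps f'$, inequality \eqref{eq:hoeff} gives
\[
\int\hat z^2\tilde f\le\int_0^\infty\min\{1,2e^{\eps-2u}\}\,du=\frac{\eps+1+\log2}{2}\le2\eps .
\]
Since $\tilde f\le f$, we also have $\int\|y\|_2^2\tilde f\le k$. By Cauchy--Schwarz, $\int z\tilde f\le\sqrt{2\eps k}$.
\end{proof}

The next lemma bounds the exposed rows. It does not use privacy.

\begin{lem}\label{lem:exposed}
Let $I\subseteq[n]$ be any random set, possibly depending on $(P,X,M(X))$, with $\E|I|\le\delta n$. Then $\E\sum_{i\in I}Z_i\le\Gamma$.
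\end{lem}
\begin{proof}
The bound $n\delta s$ follows from $|Z_i|\le s$. For the other bound we may assume $\delta>0$.

Let $\mathcal{V}$ be the set of vectors in $\{-1,0,1\}^d$ with exactly $s$ nonzero entries. Then $\log|\mathcal{V}|\le2s\log(ed/s)$. Every linear function on $\{y\in[-1,1]^d:\|y\|_1\le s\}$ attains its maximum on $\mathcal{V}$. For $\theta>0$, inequality \eqref{eq:hoeff} gives
\[
\E\sum_{y\in\mathcal{V}}\sum_{J\subseteq[n]}\delta^{|J|}\exp\left(\theta\sum_{i\in J}\ip{y}{X_i-P}-\frac{\theta^2s|J|}{8}\right)\le|\mathcal{V}|(1+\delta)^n\le|\mathcal{V}|e^{\delta n}.
\]
Keep only the term in which $J=I$ and $y$ maximizes the inner sum. That inner sum is at least $\sum_{i\in I}Z_i$. Jensen's inequality now yields
\[
\theta\,\E\sum_{i\in I}Z_i\le\frac{\theta^2s\delta n}{8}+\delta n\log(e/\delta)+2s\log(ed/s).
\]
Dividing by $\theta$ and minimizing over $\theta$, we obtain
\[
\E\sum_{i\in I}Z_i\le\sqrt{\frac{s\delta n}{2}\Big(\delta n\log\frac e\delta+2s\log\frac{ed}s\Big)}
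\le n\delta\sqrt{s\log\frac e\delta}+s\sqrt{n\delta\log\frac{ed}s}.\qedhere
\]
\end{proof}

\subsection{Lower Bound via Accuracy}

The following identity is due to Steinke and Ullman. We include a short proof, using the conjugacy that they describe in their overview.

\begin{lem}[\cite{SU17}]\label{lem:fp}
$\E Z=2\beta\,\E\sum_jM(X)^j(P^j-\frac12)$.
\end{lem}
\begin{proof}
Let $S^j=\sum_iX_i^j$. Given $X$, the variable $P^j$ has law $\BetaD(\beta+S^j,\beta+n-S^j)$. Thus $(2\beta+n)\E[P^j\mid X]=\beta+S^j$, which rearranges to
\[
\E[S^j-nP^j\mid X]=2\beta\,\E[P^j-\tfrac12\mid X].
\]
Given $X$, the output $M(X)$ is independent of $P$. Multiply both sides by $\E[M(X)^j\mid X]$, take expectations, and sum over $j$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $I$ from Lemma \ref{lem:unexposed}, and note that $n\delta\min\{s,\sqrt{s\log(e/\delta)}\}\le\Gamma$. By Lemmas \ref{lem:unexposed}, \ref{lem:exposed} and \ref{lem:fp},
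\[
2\beta\gamma k\le\E Z=\sum_{i\in[n]}\E[Z_i\mathbf{1}_{i\notin I}]+\E\sum_{i\in I}Z_i\le2n\beps\sqrt{k}+2\Gamma.\qedhere
\]
\end{proof}

\section{Proof of the Main Upper Bound (Theorem \ref{thm:upper})}

\subsection{The Mechanism}

Let $h=\lfloor n/10\rfloor$. The mechanism uses only the first $10h$ rows. Set
\[
\eta=\frac{\eps}{3},\qquad
\lambda=\frac{h\min\{\eta,\sqrt{\eta}\}}{20\sigma},\qquad
\delta_0=\Big(\sum_{u=0}^he^{\eta u}\Big)^{-1}.
\]
For $r\in[10h]$, let $a_r(x,y)$ be the $r$-th smallest of $q(x_1,y),\dots,q(x_{10h},y)$, and let
\[
F_r(x)=\sum_{y\in\cY}e^{\lambda a_r(x,y)}.
\]
Both quantities are nondecreasing in $r$. For neighbors $x,x'$ and $r<10h$, they interlace:
\begin{equation}\label{eq:interlace}
a_r(x,y)\le a_{r+1}(x',y),\qquad F_r(x)\le F_{r+1}(x').
\end{equation}
For $j\in\{0,\dots,3h\}$, call $x$ \emph{$j$-safe} if
\[
F_{6h+j}(x)\le e^{\eta h}F_{4h-j}(x).
\]
Let $g(x)$ be the number of $j\in[3h]$ for which $x$ is $j$-safe. On input $x$, the mechanism $M$ does the following.
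\begin{enumerate}
\item Sample a pair $(Y,r)\in\cY\times\{4h,\dots,6h\}$, giving $(y,r)$ probability proportional to $\exp(\lambda a_r(x,y)-\eta r)$.
\item Independently sample $V\in[3h]$, giving $v$ probability proportional to $\exp(\eta\min\{v-1,3h-v\})$.
\item If $V\le g(x)$, output $Y$. Otherwise output a fixed element of $\cY$.
\end{enumerate}
We write $\pi_x$ for the law of $Y$.

\subsection{Privacy via Interlacing}

\begin{lem}\label{lem:sample}
If $x$ and $x'$ are $0$-safe neighbors, then $\pi_x$ and $\pi_{x'}$ are $(2\eta,2\delta_0)$-indistinguishable.
\end{lem}
\begin{proof}
For $S\subseteq\cY$, let
\[
W_x(S)=\sum_{y\in S}\sum_{r=4h}^{6h}e^{\lambda a_r(x,y)-\eta r},\qquad W_x=W_x(\cY).
\]
Since $x$ is $0$-safe,
\[
W_x\ge F_{4h}(x)\sum_{r=4h}^{5h}e^{-\eta r}=\frac{F_{4h}(x)e^{-5\eta h}}{\delta_0}\ge\frac{F_{6h}(x)e^{-6\eta h}}{\delta_0}.
\]
So the terms with $r=6h$ have total weight at most $\delta_0W_x$. By \eqref{eq:interlace}, any other term $(y,r)$ for $x$ is at most $e^\eta$ times the term $(y,r+1)$ for $x'$. Hence
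\[
W_x(S)\le e^\eta W_{x'}(S)+\delta_0W_x .
\]
Exchanging $x$ and $x'$ and taking $S=\cY$ gives $(1-\delta_0)W_{x'}\le e^\eta W_x$. Combining the two inequalities,
\[
\pi_x(S)-2\delta_0\le(1-\delta_0)(\pi_x(S)-\delta_0)\le(1-\delta_0)e^\eta\frac{W_{x'}(S)}{W_x}\le e^{2\eta}\pi_{x'}(S).
\]
The reverse direction is symmetric.
\end{proof}

\begin{lem}\label{lem:private}
$M$ is $(3\eta,3\delta_0)$-differentially private.
\end{lem}
\begin{proof}
Let $x,x'$ be neighbors, and suppose $x$ is $j$-safe for some $j\ge1$. Then $x$ is $(j-1)$-safe by monotonicity. So is $x'$, because \eqref{eq:interlace} gives
\[
F_{6h+j-1}(x')\le F_{6h+j}(x)\le e^{\eta h}F_{4h-j}(x)\le e^{\eta h}F_{4h-j+1}(x').
\]
It follows that any neighbors satisfy $|g(x)-g(x')|\le1$, and that both are $0$-safe unless $g(x)=g(x')=0$.

Consecutive values of $V$ have probabilities within a factor $e^\eta$. The values $1,\dots,h+1$ have total weight $1/\delta_0$, so $\Prob[V=1]=\Prob[V=3h]\le\delta_0$. Thus, for $0\le j<3h$,
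\[
\Prob[V\le j+1]\le e^\eta\Prob[V\le j]+\delta_0,\qquad
\Prob[V>j]\le e^\eta\Prob[V>j+1]+\delta_0 .
\]
Hence the outcomes of the test in step 3 on $x$ and on $x'$ are $(\eta,\delta_0)$-indistinguishable.

If $g(x)=g(x')=0$, both outputs equal the fixed element. Otherwise Lemma \ref{lem:sample} applies. The output is a function of $Y$ and the test outcome, which are independent, so composition finishes the proof.
\end{proof}

\subsection{Accuracy via Exponential Moments}

Now let $X$ be as in Theorem \ref{thm:upper}. We abbreviate $a_r(y)=a_r(X,y)$ and $F_r=F_r(X)$.

\begin{lem}\label{lem:order}
For each $y$, both $\E e^{\lambda(a_{9h}(y)-\mu(y))}$ and $\E e^{\lambda(\mu(y)-a_h(y))}$ are at most $e^{\eta h/4}$.
\end{lem}
\begin{proof}
Let $A=a_{9h}(y)-\mu(y)$. This is at most the average of the $h$ largest centered scores. The average over any fixed set of $h$ rows is $(\sigma/\sqrt{h})$-subgaussian, and there are $\binom{10h}{h}\le(10e)^h\le e^{3.5h}$ such sets. So, for every $\theta>0$,
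\[
\E e^{\theta A}\le\exp\left(3.5h+\frac{\theta^2\sigma^2}{2h}\right).
\]
If $\lambda\ge h/\sigma$, take $\theta=\lambda$ and use $3.5h\le4\lambda\sigma$. If $\lambda<h/\sigma$, take $\theta=h/\sigma$; Jensen's inequality then gives $\E e^{\lambda A}\le(e^{4h})^{\lambda\sigma/h}=e^{4\lambda\sigma}$. In both cases,
\[
\log\E e^{\lambda A}\le4\lambda\sigma+\frac{\lambda^2\sigma^2}{2h}\le\frac{\eta h}{5}+\frac{\eta h}{800}\le\frac{\eta h}{4}.
\]
The second bound is proved in the same way, since $a_h(y)$ is at least the average of the $h$ smallest scores.
\end{proof}

\begin{lem}\label{lem:accurate}
With probability at least $1-3e^{-\eta h/4}$,
\[
\mu(M(X))\ge\max_y\mu(y)-\frac{\log N+\eta h}{\lambda}.
\]
\end{lem}
\begin{proof}
Let $F_*=\sum_ye^{\lambda\mu(y)}$ and $\pi_*(y)=e^{\lambda\mu(y)}/F_*$. We have
\[
\frac{F_{9h}}{F_*}=\sum_y\pi_*(y)e^{\lambda(a_{9h}(y)-\mu(y))}.
\]
By the convexity of $u\mapsto1/u$, we also have
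\[
\frac{F_*}{F_h}=\Big(\sum_y\pi_*(y)e^{\lambda(a_h(y)-\mu(y))}\Big)^{-1}\le\sum_y\pi_*(y)e^{\lambda(\mu(y)-a_h(y))}.
\]
The weights $\pi_*$ are not random, so both ratios have mean at most $e^{\eta h/4}$ by Lemma \ref{lem:order}. Let $E$ be the event that both are at most $e^{\eta h/2}$. Markov's inequality gives $\Prob[E^c]\le2e^{-\eta h/4}$.

On $E$ we have $F_{9h}\le e^{\eta h}F_h$. Thus $g(X)=3h$, and $M$ outputs $Y$. Since the sampled rank lies between $h$ and $9h$, on $E$ we also have
\[
\pi_X(y)\le\frac{e^{\lambda a_{9h}(y)}}{F_h}\le e^{\eta h/2}\,\frac{e^{\lambda a_{9h}(y)}}{F_*}.
\]
Let $S$ be the set of $y$ with $\mu(y)<\max_{y'}\mu(y')-(\log N+\eta h)/\lambda$. Each such $y$ has $\pi_*(y)\le e^{-\eta h}/N$, so $\pi_*(S)\le e^{-\eta h}$. Applying Lemma \ref{lem:order} once more,
\[
\Prob[E\text{ and }Y\in S]\le e^{\eta h/2}e^{\eta h/4}\pi_*(S)\le e^{-\eta h/4}.\qedhere
\]
\end{proof}

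\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $n\ge10$, we have $n/20\le h\le n/10$. Hence $\eps n/60\le\eta h\le\eps n$ and $\lambda\ge\beps n/(1200\sigma)$. Lemma \ref{lem:accurate} now gives the accuracy claim. For privacy, $1/\delta_0\ge\int_0^he^{\eta u}\,du=(e^{\eta h}-1)/\eta$. The assumption on $n$ therefore gives
\[
3\delta_0\le\frac{\eps}{e^{\eps n/60}-1}\le\delta,
\]
and Lemma \ref{lem:private} applies.
\end{proof}

\section{Using our Bounds}

We now prove Theorem \ref{thm:main}. Write $R=R_1+R_2+R_3$ for the three terms of \eqref{eq:rate}.

\subsection{Lower Bound for Top-$k$ Selection}

\begin{proof}[Proof that $n^*=\Omega(R)$ under \eqref{eq:cond}]
Let $M$ be $\alpha$-accurate and $(\eps,\delta)$-differentially private. Fix $k$ disjoint blocks of $m=\lfloor d/k\rfloor\ge2$ coordinates, and note that $L\le4\log m$. Take $\beta$ from Proposition \ref{prop:beta}, and draw $P$ and $X$ as in Theorem \ref{thm:lower}.

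Choosing the best coordinate in each block shows that $\E\max_{t}\ip{t}{P}\ge(\frac12+\frac32\alpha)k$. So $M$ satisfies the hypotheses of Theorem \ref{thm:lower} with $s=k$ and $\gamma=\alpha/2$. Here $\beta\gamma\ge cL/\alpha$ for an absolute constant $c>0$.

\emph{The first term.} Lemma \ref{lem:fp} and \eqref{eq:max} give $2ckL/\alpha\le\E Z\le k\sqrt{nL/2}$. Hence $n=\Omega(R_1)$.

\emph{The second term.} Let $\bar\delta$ be the left side of \eqref{eq:cond}. Since $\bar\delta\le1$ and $\min\{\eps,1\}\le\beps$, condition \eqref{eq:cond} gives $\bar\delta\le\beps+10\alpha\delta\sqrt{k}$. By Theorem \ref{thm:lower},
\[
\frac{ckL}{\alpha}\le n\sqrt{k}(\beps+\bar\delta)+k\sqrt{n\delta L}
\le2n\beps\sqrt{k}+10n\alpha\delta k+k\sqrt{n\delta L}.
\]
One of the last three terms is at least $ckL/(3\alpha)$. If it is the first, then $n=\Omega(\sqrt{k}L/(\alpha\beps))$. Otherwise $n=\Omega(L/(\alpha^2\delta))$. Hence $n=\Omega(R_2)$.

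\emph{The third term.} Note that $R_2\ge\min\{1/\eps,1/\delta\}$. If $\delta>\eps$, then $R_3\le1/\delta\le R_2$, and we are done. So assume $\delta\le\eps$, in which case we already know that $n\eps=\Omega(1)$.

Let $T\in\cT$ select one coordinate from each block, uniformly and independently. Suppose a fixed $t\in\cT$ has $k_b$ ones in block $b$. By the AM--GM inequality,
\[
\E\,m^{\ip{t}{T}}=\prod_{b\in[k]}\big(1+k_b(1-1/m)\big)\le(2-1/m)^k\le m^{3k/5}.
\]
(For the last step, check $m=2,3$ directly; for $m\ge4$ we have $m^{3/5}>2$.) Thus $\Prob[\ip{t}{T}\ge4k/5]\le m^{-k/5}$.

Let $x_T$ consist of $n$ copies of $T$. A point mass is a product distribution, so accuracy and Markov's inequality give $\Prob[\ip{M(x_T)}{T}\ge4k/5]\ge1/2$. Compare $x_T$ with the all-zero dataset by group privacy, and average over $T$. This gives
\[
\frac12\le e^{n\eps}m^{-k/5}+\frac{\delta}{\eps}(e^{n\eps}-1).
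\]
One of the two terms is at least $1/4$, so
\[
n\eps+\log4\ge\min\{(k/5)\log m,\ \log(1+\eps/\delta)\}\ge\eps R_3/20 .
\]
Since $n\eps=\Omega(1)$, we conclude that $n=\Omega(R_3)$.
\end{proof}

\subsection{Upper Bound for Top-$k$ Selection}

The error bound in Theorem \ref{thm:upper} stops improving once $\eps n$ exceeds $\log N$. For such large samples we use a tournament with clipped comparisons.

\begin{prop}\label{prop:pure}
Let $0<\alpha\le1/10$ and $C_1=10^5$. If
\[
n\ge C_1\max\left\{\frac{L}{\alpha^2},\ \frac{\sqrt{k}L}{\alpha\eps},\ \frac{kL}{\eps}\right\},
\]
then there is an $\alpha$-accurate, $(\eps,0)$-differentially private algorithm.
\end{prop}

Let $\tau=4\sqrt{k}+\alpha k$ and $\psi(u)=\max\{-\tau,\min\{u,\tau\}\}$. Fix $t^*\in\cT$ with $\err_p(t^*)=0$. Clipping biases the comparisons, but the next lemma shows that $t^*$ still wins each of them in expectation, however small its lead.

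\begin{lem}\label{lem:clip}
For every $t\in\cT$, we have $\E\,\psi(\ip{t^*-t}{X_1})\ge\frac15\min\{\err_p(t),\tau\}$.
\end{lem}
\begin{proof}
Let $\rho=\err_p(t)$. Pair the coordinates $u_l$ selected only by $t^*$ with the coordinates $v_l$ selected only by $t$. There are at most $k$ pairs. The gaps $\rho_l=p^{u_l}-p^{v_l}$ sum to $\rho$, and they are nonnegative because $t^*$ is optimal.

For $\theta\in[0,1]$, let $A_l$ and $B_l$ be independent bits with means $p^{v_l}+\theta\rho_l$ and $p^{v_l}$. Put $D=\sum_l(A_l-B_l)$ and $G(\theta)=\E\psi(D)$. Then $G(1)$ is the expectation in the lemma. Also $G(0)=0$, since $\psi$ is odd and $D$ is symmetric at $\theta=0$. Differentiating,
\[
G'(\theta)=\sum_l\rho_l\,\E[\psi(D-A_l+1)-\psi(D-A_l)]\ge\rho\,\Prob[|D|\le\tau-1].
\]
The variable $D$ has mean $\theta\rho$ and variance at most $k/2$, and $\tau-1\ge3\tau/4$. So when $\theta\rho\le\tau/4$, Chebyshev's inequality bounds the last probability below by $1-2k/\tau^2\ge7/8$. Integrating gives $G(1)\ge\frac78\min\{\rho,\tau/4\}$, which implies the claim.
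\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Run the exponential mechanism on $\cT$ with the loss
\[
\ell_x(t)=\max_{t'\in\cT}\sum_{i\in[n]}\psi(\ip{t'-t}{x_i}),
\]
which changes by at most $2\tau$ between neighbors. Let $\rho$ be the error of the output.

Fix $z>0$ and put $\xi=\sqrt{kn(kL+z)}$. The sum $H(t)=\sum_i\psi(\ip{t^*-t}{X_i})$ depends on at most $2kn$ independent bits, each of which changes it by at most $1$. By McDiarmid's inequality, Lemma \ref{lem:clip} and a union bound, with probability at least $1-e^{-z}$,
\[
H(t)\ge\tfrac n5\min\{\err_p(t),\tau\}-\xi\qquad\text{for all }t\in\cT .
\]
On this event, $\ell_X(t^*)=\max_t(-H(t))\le\xi$. Also, $\ell_X(t)\ge H(t)$ always. The guarantee of the exponential mechanism now shows that, with probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:pure}
\min\{\rho,\tau\}\le10\sqrt{\frac{k(kL+z)}{n}}+\frac{20\tau(kL+z)}{\eps n}.
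\end{equation}
Since $kL+z\le(1+z)kL$, the assumption on $n$ bounds the right side by
\[
(1+z)\alpha k\left(\frac{10}{\sqrt{C_1}}+\frac{100}{C_1}\right)\le\frac{(1+z)\alpha k}{10}.
\]
Integrating over $z$ gives $\E\min\{\rho,\tau\}\le0.3\alpha k$.

Next take $z=1/\alpha$. The right side of \eqref{eq:pure} is then at most $10(\alpha k+\sqrt{k})/\sqrt{C_1}+40\tau/C_1<\tau$. So $\Prob[\rho\ge\tau]\le2e^{-1/\alpha}\le\alpha/2$. As $\rho\le k$, we conclude that $\E\rho\le0.3\alpha k+0.5\alpha k\le\alpha k$.
\end{proof}

\begin{proof}[Proof that $n^*=O(R)$]
Let $n=\lceil CR\rceil$ for a large absolute constant $C\ge C_1$. There are three cases.

\emph{Case 1: $R_2=L/(\alpha^2\delta)$.} Choose $n_0=\lceil L/\alpha^2\rceil\le\delta n$ distinct rows uniformly at random, and output the $k$ coordinates with the largest sums on those rows. Each row is used with probability at most $\delta$, so this is $(0,\delta)$-differentially private. The output's empirical value is at least that of $t^*$, whose expectation is $\ip{t^*}{p}$. By \eqref{eq:max}, the expected error is therefore at most $k\sqrt{L/(2n_0)}\le\alpha k$.

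\emph{Case 2: $R_2=\sqrt{k}L/(\alpha\beps)$ and $\eps n\ge C_1kL$.} Since $\beps\le\eps$, Proposition \ref{prop:pure} applies.

\emph{Case 3: $R_2=\sqrt{k}L/(\alpha\beps)$ and $\eps n<C_1kL$.} Since $n\ge CR_3$, the minimum in $R_3$ must be $\log(1+\eps/\delta)$. So $\delta>0$, and $n$ satisfies the hypothesis of Theorem \ref{thm:upper}. Apply that theorem with $\cY=\cT$ and $q(x,t)=\ip{t}{x}$. By \eqref{eq:hoeff} we may take $\sigma=\sqrt{k}/2$. Using $\eps n\ge\beps n\ge C\sqrt{k}L/\alpha$, the expected error is at most
\[
600\sqrt{k}\cdot\frac{(1+C_1)kL}{\beps n}+3ke^{-\eps n/240}
\le\frac{600(1+C_1)}{C}\,\alpha k+3ke^{-C/(240\alpha)}.
\]
This is at most $\alpha k$ when $C$ is large enough.
\end{proof}

\subsection{The Remaining Parameters}\label{sec:corner}

The lower bound $\Omega(R)$ does need some hypothesis. Every $(\delta,0)$-differentially private algorithm is $(0,\delta)$-differentially private. So Proposition \ref{prop:pure} uses far fewer than $R$ samples when $\delta$ and $\alpha\sqrt{k}$ are small and $\eps\to0$. The following bounds hold without \eqref{eq:cond}.

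\begin{cor}
Let $R^+$ be \eqref{eq:rate} with $\eps$ replaced by $\max\{\eps,\delta\}$, and let $\kappa=\sqrt{\min\{k,\log(e/\delta)\}}$. For all parameters allowed in Theorem \ref{thm:main}, $n^*=O(R^+)$ and $n^*=\Omega(R^+/\kappa)$.
\end{cor}
\begin{proof}
For $\delta\le\eps$, the upper bound is Theorem \ref{thm:main}. For $\delta>\eps$, apply that theorem with privacy parameters $(\delta/2,\delta/2)$, which imply $(0,\delta)$-differential privacy. For the lower bound, relax $\eps$ to $\kappa\max\{\eps,\delta\}$. Then \eqref{eq:cond} holds, and the resulting rate is at least $R^+/\kappa$.
\end{proof}

\appendix
\section{Releasing the Population Mean}\label{sec:mean}

Our two general theorems also show that the factor $\sqrt{\log(1/\delta)}$ is unnecessary for estimating all $d$ marginals of a product distribution.

\begin{cor}
Let $d$ be sufficiently large, and let $e^{-\sqrt{d}}\le\delta\le1/\sqrt{d}$. Under $(1,\delta)$-differential privacy, $\Theta(\sqrt{d})$ samples are necessary and sufficient to output $M(X)\in[0,1]^d$ with $\E\|M(X)-p\|_2^2\le d/100$ for every product distribution.
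\end{cor}
\begin{proof}
For the lower bound, use Theorem \ref{thm:lower} with $\beta=1$ and $k=s=d$. Each $P^j$ has variance $1/12$, so Cauchy--Schwarz gives
\[
\E\sum_jM(X)^j(P^j-\tfrac12)\ge\frac d{12}-\sqrt{\frac d{100}\cdot\frac d{12}}\ge\frac d{20}.
\]
Hence $d/20\le n\sqrt{d}+n\delta d\le2n\sqrt{d}$.

For the upper bound, use Theorem \ref{thm:upper} with $n=\lceil C\sqrt{d}\rceil$, the grid $\cY=\{0,0.1,\dots,1\}^d$ and the score $q(x,y)=2\ip{y}{x}-\|y\|_2^2$. Then $\mu(y)=\|p\|_2^2-\|y-p\|_2^2$, and \eqref{eq:hoeff} allows $\sigma=\sqrt{d}$. Some grid point has squared distance at most $d/400$ from $p$. Therefore
\[
\E\|M(X)-p\|_2^2\le\frac d{400}+1200\sqrt{d}\left(\frac{d\log11}{n}+1\right)+3de^{-n/240}.
\]
This is at most $d/100$ when the constant $C$ and the dimension $d$ are large enough.
\end{proof}

\end{document}
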